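\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\dprod}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\id}{Id}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A Short Proof of Constant Tracking Error\\ for Periodic Variational Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the solutions of a time-varying variational inequality repeat with an unknown period, a learner may hope to predict them with bounded total error. Hadiji, Sachs and Guzm\'an give such a bound for strongly monotone Lipschitz operators on $\R^d$. We give a short proof, made of two telescoping sums and Hoeffding's lemma. It uses a modified instance of their meta-algorithm, which has the same assumptions and inputs, evaluates the operator only twice per round, and improves their bound by a factor of at least four. Some modification is necessary: we show that their step size can cause linear error when the operators are not gradients. We also recover their bound for their own aggregation rule, for all operators once the base update is repaired, and for gradient operators with the base update unchanged.
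\end{abstract}

\section{Introduction and setting.}\label{sec:intro}

Minimizers, saddle points and equilibria of concave games are all solutions of variational inequalities. When the data of such a problem follow a seasonal pattern, one would like to learn the pattern online, without being told its length. \citet{HSG} study this question. Their strongest guarantee, Theorem~3.2, bounds the total squared error independently of the horizon. That theorem is the subject of this note.\footnote{All numbering and statements attributed to \citet{HSG} refer to the arXiv version.}

\paragraph{Formal setting.}
We work in $\R^d$ with the Euclidean norm. The operators $F_1,F_2,\ldots:\R^d\to\R^d$ are $\mu$-\emph{strongly monotone} and $L$-\emph{Lipschitz}: for all $Z,Z'$,
\[
 \dprod{F_t(Z)-F_t(Z'),Z-Z'}\geq\mu\norm{Z-Z'}^2,
 \qquad \norm{F_t(Z)-F_t(Z')}\leq L\norm{Z-Z'} .
\]
Write $\kappa=L/\mu\geq1$. On $\R^d$, the solution $Z_t^\star$ of the variational inequality for $F_t$ is the unique zero of $F_t$. Hence, for all $Z$,
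\begin{equation}\label{eq:basic}
 \dprod{F_t(Z),Z-Z_t^\star}\geq\mu\norm{Z-Z_t^\star}^2,
 \qquad \mu\norm{Z-Z_t^\star}\leq\norm{F_t(Z)}\leq L\norm{Z-Z_t^\star} .
\end{equation}
The solutions are $k$-\emph{periodic}, meaning $Z_{t+k}^\star=Z_t^\star$; the operators need not be. The learner knows $\mu$, $L$ and an integer $K\geq k$. In round $t$ it plays $Z_t$ and may then evaluate $F_t$. The \emph{tracking error} and the initial distance are
\[
 \tau_T=\sum_{t=1}^T\norm{Z_t-Z_t^\star}^2,\qquad D_0=\max_{t\in[k]}\norm{Z_1-Z_t^\star}.
\]
Neither $k$ nor $D_0$ is known. Theorem~3.2 of \citet{HSG} states that a weighted average of $K$ cyclic forward methods, one for each candidate period, satisfies for every $T$
\begin{equation}\label{eq:HSG}
 \tau_T\leq 4D_0^2(2+\kappa)\Big(2(2\kappa^2+1)(2+\kappa)\log K+(2\kappa+1)\kappa k+1\Big).
\end{equation}
Their method evaluates $F_t$ at $Z_t$ and at each of the $K$ base iterates.

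\paragraph{Summary of contributions.}
Table~\ref{tab:results} lists the results.
\begin{enumerate}
\item Section~\ref{sec:main} contains the whole of the short proof. Theorem~\ref{thm:main} gives $\tau_T\leq D_0^2(2\kappa^2k+4\kappa^4\log K)$, which is at most a quarter of the right-hand side of \eqref{eq:HSG}.
\item Section~\ref{sec:original} concerns the original algorithm and is not needed for Theorem~\ref{thm:main}. Proposition~\ref{prop:counter} shows that its base update has to be changed if \eqref{eq:HSG} is to hold for all operators. Theorem~\ref{thm:original} shows that nothing else has to be changed, and that for gradient operators the original update suffices.
\end{enumerate}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|c|l|}
\hline
 & Base update & Aggregation & Operators & Evaluations & Tracking error\\ \hline
Theorem~\ref{thm:main} & \eqref{eq:base} & \eqref{eq:tuning} & all & $2$ & $\leq D_0^2(2\kappa^2k+4\kappa^4\log K)$\\
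Proposition~\ref{prop:counter} & original & any & a linear example & & $\Omega(T)$\\
Theorem~\ref{thm:original}(a) & \eqref{eq:repaired} & original & all & $2$ & bound \eqref{eq:HSG}\\
Theorem~\ref{thm:original}(b) & original & original & gradients & $K+1$ & bound \eqref{eq:HSG}\\ \hline
\end{tabular}
\caption{The results of this note. Operator evaluations are counted per round.}\label{tab:results}
\end{table}

\subsection{Related work.}
The only earlier argument for \eqref{eq:HSG} that we know is that of \citet{HSG}. It has four parts. The base algorithm with the right period converges linearly (their Lemma~3.1). The aggregation regret is controlled by a cumulative mixability gap (Lemma~C.1). This gap eventually stops growing, by exp-concavity (Lemma~C.2). The base algorithms with wrong periods stay bounded (Lemma~C.3). We keep their architecture of one cyclic method per period. However, the proof of Theorem~\ref{thm:main} uses no convergence of a base algorithm, no exp-concavity, no stopping time and no stability analysis of the wrong periods.

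The tools we use instead come from online learning. Closest is the small-loss analysis of \citet[Section~3.3]{Zhao}, for smooth convex losses on a known bounded domain. They aggregate gradient methods by exponential weights on linearized losses, and bound the squared gradients by the learner's own loss, as in \citet{Srebro}. Feeding one gradient to all base algorithms appears in \citet{MetaGrad} and \citet{Ader}. Confining an unconstrained learner to a growing ball appears in \citet{Cutkosky}, where a penalty is paid for comparators outside the ball. What we add is the observation that these devices fit the periodic problem with no such penalty. One extra evaluation gives a ball that contains $Z_t^\star$, and by periodicity this is the point that the updated iterate must predict next.

\section{Constant tracking error from linear losses.}\label{sec:main}

Translate so that $Z_1=0$, and write $g_t=F_t(Z_t)$. By \eqref{eq:basic}, the linear regret $\sum_t\dprod{g_t,Z_t-Z_t^\star}$ is at least $\mu\tau_T$, while $\sum_t\norm{g_t}^2\leq L^2\tau_T$. It therefore suffices to bound the linear regret by a constant plus a small multiple of $\sum_t\norm{g_t}^2$.

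\paragraph{Base algorithms.}
Let $B_t$ be the closed ball centered at $0$ with radius
\[
 \rho_t=\max_{s\leq t}\norm{F_s(0)}/\mu,\qquad \rho_0=0 .
\]
Taking $Z=0$ in \eqref{eq:basic} gives
\begin{equation}\label{eq:ball}
 Z_t^\star\in B_t\qquad\text{and}\qquad\rho_t\leq\kappa D_0 .
\end{equation}
For each candidate period $i\in[K]$, set $Z_t^{(i)}=0$ for $t\leq i$ and, after round $t$,
\begin{equation}\label{eq:base}
 Z_{t+i}^{(i)}=\Proj_{B_t}\big(Z_t^{(i)}-\eta g_t\big).
\end{equation}
The balls are nested, so all the iterates $Z_t^{(i)}$ used in round $t$ lie in $B_{t-1}$. For the right period we use the telescoping argument of \citet{Zinkevich}, with lag $k$.

\begin{lemma}\label{lem:base}
Let $\eta>0$ and $v_1,v_2,\ldots\in\R^d$. If $X_t=0$ for $t\leq k$ and $X_{t+k}=\Proj_{B_t}(X_t-\eta v_t)$, then
\[
 \sum_{t=1}^T\dprod{v_t,X_t-Z_t^\star}\leq\frac{kD_0^2}{2\eta}+\frac\eta2\sum_{t=1}^T\norm{v_t}^2 .
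\]
\end{lemma}
\begin{proof}
Let $a_t=\norm{X_t-Z_t^\star}$. Since $Z_{t+k}^\star=Z_t^\star\in B_t$ and projections are nonexpansive,
\[
 a_{t+k}^2\leq a_t^2-2\eta\dprod{v_t,X_t-Z_t^\star}+\eta^2\norm{v_t}^2 .
\]
Sum over $t$ and use $\sum_{t=1}^T(a_t^2-a_{t+k}^2)\leq a_1^2+\dots+a_k^2\leq kD_0^2$.
\end{proof}

\paragraph{Aggregation.}
Given losses $\ell_{t,i}\in\R$ and learning rates $\lambda_t>0$, the learner plays
\begin{equation}\label{eq:EW}
 Z_t=\sum_{i=1}^Kp_{t,i}Z_t^{(i)},\qquad
 p_{t,i}\propto e^{-\lambda_tS_{t-1,i}},\qquad S_{t,i}=\sum_{s=1}^t\ell_{s,i}.
\end{equation}
Let $m_t=-\lambda_t^{-1}\log\sum_ip_{t,i}e^{-\lambda_t\ell_{t,i}}$. When $\lambda_t=\infty$, take $p_t$ uniform on the minimizers of $S_{t-1,i}$, and set $m_t=\min_i\ell_{t,i}$. The next inequality is standard \citep[Lemmas~1 and~2]{AdaHedge}; we include its proof.

\begin{lemma}\label{lem:EW}
If $\infty\geq\lambda_1\geq\dots\geq\lambda_T>0$, then $\sum_{t=1}^Tm_t\leq S_{T,k}+(\log K)/\lambda_T$.
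\end{lemma}
\begin{proof}
Let $M_t(\lambda)=-\lambda^{-1}\log\big(\frac1K\sum_ie^{-\lambda S_{t,i}}\big)$ and $M_t(\infty)=\min_iS_{t,i}$. By the power mean inequality, $M_t$ is nonincreasing in $\lambda$. So, with $\lambda_0=\lambda_1$,
\[
 m_t\leq M_t(\lambda_t)-M_{t-1}(\lambda_t)\leq M_t(\lambda_t)-M_{t-1}(\lambda_{t-1}),
\]
where the first step is an identity if $\lambda_t$ is finite. As $M_0=0$, the sum is at most $M_T(\lambda_T)$. Keep only the term $i=k$ in its definition.
\end{proof}

We choose linear losses, and a learning rate read off from the radius:
\begin{equation}\label{eq:tuning}
 \ell_{t,i}=\dprod{g_t,Z_t^{(i)}},\qquad\lambda_t=\eta/\rho_{t-1}^2\in(0,\infty].
\end{equation}
Round $t$ thus uses only the two values $F_t(Z_t)$ and $F_t(Z_1)$.

\begin{theorem}\label{thm:main}
Let $(F_t)$ be $\mu$-strongly monotone, $L$-Lipschitz operators on $\R^d$ with $k$-periodic solutions, and let $K\geq k$. With $\eta=\mu/(2L^2)$, the algorithm \eqref{eq:base}--\eqref{eq:tuning} satisfies, for every $T$,
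\[
 \sum_{t=1}^T\norm{Z_t-Z_t^\star}^2\leq D_0^2\big(2\kappa^2k+4\kappa^4\log K\big).
\]
In particular, it satisfies \eqref{eq:HSG}.
\end{theorem}
\begin{proof}
Hoeffding's lemma states that a random variable $X\in[-b,b]$ satisfies $\log\mathbb Ee^{-\lambda X}\leq-\lambda\mathbb EX+\lambda^2b^2/2$ \citep[Lemma~A.1]{CBL}. Under $p_t$, the losses have mean $\dprod{g_t,Z_t}$ and absolute value at most $\rho_{t-1}\norm{g_t}$. Hence
\[
 \dprod{g_t,Z_t}\leq m_t+\frac\eta2\norm{g_t}^2 .
\]
This also holds if $\rho_{t-1}=0$, since then $Z_t=0$ and $m_t=0$. Summing, and using Lemma~\ref{lem:EW} and \eqref{eq:ball},
\begin{equation}\label{eq:agg}
 \sum_{t=1}^T\dprod{g_t,Z_t-Z_t^{(k)}}\leq\frac{\kappa^2D_0^2\log K}{\eta}+\frac\eta2\sum_{t=1}^T\norm{g_t}^2 .
\end{equation}
Add Lemma~\ref{lem:base} with $v_t=g_t$ and $X_t=Z_t^{(k)}$, and apply \eqref{eq:basic} on both sides:
\[
 \mu\tau_T\leq\sum_{t=1}^T\dprod{g_t,Z_t-Z_t^\star}
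 \leq\frac{D_0^2}{\eta}\Big(\frac k2+\kappa^2\log K\Big)+\eta L^2\tau_T .
\]
Since $\eta L^2=\mu/2$, rearranging gives the bound. Finally, the right-hand side of \eqref{eq:HSG} is at least $D_0^2(8\kappa^3k+16\kappa^4\log K)$.
\end{proof}

\begin{remark}
The operators enter the proof only through \eqref{eq:basic}. The theorem therefore extends to non-monotone operators that satisfy these conditions, known as a restricted secant inequality and an upper error bound \citep{RSI}. Also, for $K=1$ the left side of \eqref{eq:agg} is zero, so one may take $B_t=\R^d$ and skip the evaluation at $Z_1$.
\end{remark}

\section{The original tuning.}\label{sec:original}

\citet{HSG} also play the average \eqref{eq:EW}, with $Z_t^{(i)}=Z_1$ for $t\leq i$. Their base update is
\begin{equation}\label{eq:origbase}
 Z_{t+i}^{(i)}=Z_t^{(i)}-F_t(Z_t^{(i)})/L .
\end{equation}
With $h_t(x)=\dprod{g_t,x}+\frac\mu2\norm{x-Z_t}^2$, their losses and learning rates are\footnote{Their displayed definition of $m_t$ omits the logarithm, which is present in their proof.}
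\begin{equation}\label{eq:origagg}
 \ell_{t,i}=h_t(Z_t^{(i)}),\qquad\lambda_t=\frac{\log K}{\Delta_{t-1}},\qquad
 \Delta_t=\sum_{s=1}^t\max\{h_s(Z_s)-m_s,\,0\},
\end{equation}
where $\lambda_t=\infty$ while $\Delta_{t-1}=0$.

\subsection{A negative result for the step size $1/L$.}
It is well known that a forward step of size $1/L$ need not contract when the operator is not a gradient. This invalidates their Lemma~3.1 in its stated generality, and no choice of weights can compensate.

\begin{proposition}\label{prop:counter}
There is a problem with $d=2$, $k=1$, $\mu=1$, $L=2$ and $D_0>0$ on which, for every $K$, any learner that plays convex combinations of the iterates \eqref{eq:origbase} has $\tau_T\geq D_0^2\,T/(6\cdot K!)$.
\end{proposition}
\begin{proof}
Let $F_t(Z)=2Q(Z-Z^\star)$, where $Q$ is the rotation by $\pi/3$ and $Z^\star\neq Z_1$. This operator is $1$-strongly monotone and $2$-Lipschitz. Since $\id-Q=Q^{-1}$,
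\[
 Z_t^{(i)}-Z^\star=Q^{-\lfloor(t-1)/i\rfloor}(Z_1-Z^\star).
\]
Whenever $6\cdot K!$ divides $t-1$, all base iterates equal $Z_1$, and so $\norm{Z_t-Z^\star}=D_0$.
\end{proof}

\subsection{Tracking guarantees for the original aggregation.}
The rule \eqref{eq:origagg} itself can be kept. To repair the base update, we combine the balls $B_t$ with the surrogate operator $\nabla h_t(x)=g_t+\mu(x-Z_t)$, which \citet[Section~3.1]{HSG} use on bounded domains.

\begin{theorem}\label{thm:original}
Under the assumptions of Theorem~\ref{thm:main} on $(F_t)$ and $K$, the average \eqref{eq:EW} with the tuning \eqref{eq:origagg} satisfies \eqref{eq:HSG} in each of the following cases.
\begin{enumerate}
\item[(a)] The base update is
\begin{equation}\label{eq:repaired}
 Z_{t+i}^{(i)}=\Proj_{B_t}\big(Z_t^{(i)}-\eta\nabla h_t(Z_t^{(i)})\big),\qquad\eta=\mu/(4L^2).
\end{equation}
\item[(b)] The base update is \eqref{eq:origbase}, and every $F_t$ is a gradient.
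\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:original}. It reuses Lemmas~\ref{lem:base} and~\ref{lem:EW}. Because the rate is now defined through $\Delta_t$, it also needs a bound on $\Delta_T$. For that step we follow the exp-concavity argument of \citet[Lemma~C.2]{HSG}, written out in full.

\section{Discussion, limitations and future work.}

\citet[Section~6]{HSG} ask whether constant error on an unbounded domain can be combined with the efficiency of their bounded-domain method, which evaluates the operator once per round. Theorem~\ref{thm:main} achieves this with two evaluations, although it still makes $K$ vector updates per round.

Like \eqref{eq:HSG}, our bounds concern unconstrained problems with exact feedback. The argument needs $F_t(Z_t^\star)=0$, which can fail under constraints. We have not revisited the other results of \citet{HSG}, on tame problems, bounded domains and chaos. We also leave open whether \eqref{eq:HSG} holds when the only change to the original algorithm is to replace the step size $1/L$ by $\mu/L^2$.

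Finally, a factor $\kappa^2$ in our term $\kappa^4\log K$ comes from estimating $D_0$ by $\rho_t$. If $D_0$ is known, the same proof with $\rho_t=D_0$ gives $\tau_T\leq\kappa^2D_0^2(2k+4\log K)$. It would be interesting to obtain this order as simply when $D_0$ is unknown.

\appendix

\section{Proof of Theorem~\ref{thm:original}.}\label{app:original}

Take $Z_1=0$, and write $e_t=\norm{Z_t-Z_t^\star}$, $a_t=\norm{Z_t^{(k)}-Z_t^\star}$ and $A=(2\kappa^2+1)(\kappa+2)^2$. To obtain \eqref{eq:HSG}, it is enough to show
\begin{equation}\label{eq:goal}
 \tau_T\leq 8D_0^2\big(A\log K+\kappa^3k\big).
\end{equation}

\paragraph{Range of the iterates.}
All base iterates lie in the ball $B$ of radius $\kappa D_0$ centered at $0$. In case (a), this follows from \eqref{eq:ball}. In case (b), we use a standard fact: if $\varphi$ is differentiable and both $\varphi$ and $\frac q2\norm{\cdot}^2-\varphi$ are convex, then $\nabla\varphi$ is $q$-Lipschitz \citep[Theorem~2.1.5]{Nesterov}. For $F_t=\nabla f_t$, it applies to $\varphi=\frac12\norm{\cdot}^2-f_t/L$ with $q=1-1/\kappa$. So $\id-F_t/L$ is $q$-Lipschitz, and for $x\in B$,
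\[
 \norm{x-F_t(x)/L}\leq q\norm{x}+\norm{F_t(0)}/L\leq q\kappa D_0+D_0=\kappa D_0 .
\]
In both cases, therefore, $e_t\leq(\kappa+1)D_0$, and we may assume $D_0>0$. Moreover $\norm{g_t}\leq\mu\kappa(\kappa+1)D_0$, and $\norm{\nabla h_t}\leq G:=\mu\kappa(\kappa+3)D_0$ on $B$.

\paragraph{Aggregation.}
We claim that $\Delta_T\leq\mu AD_0^2\log K$. For $K=1$ we have $\Delta_T=0$, so let $K\geq2$. The Hessian of $e^{-\lambda h_t}$ is $\lambda e^{-\lambda h_t}(\lambda\nabla h_t\nabla h_t^\top-\mu\id)$, so this function is concave on $B$ when $\lambda\leq\mu/G^2$. By Jensen's inequality, $h_t(Z_t)\leq m_t$ whenever $\lambda_t\leq\mu/G^2$. Thus $\Delta_t$ stops growing once it reaches $G^2(\log K)/\mu$. Each of its increments is at most $h_t(Z_t)-\min h_t=\norm{g_t}^2/(2\mu)$. Using $\frac12\leq\frac34\log K$, we get
\[
 \Delta_T\leq\mu\kappa^2\Big((\kappa+3)^2+\tfrac34(\kappa+1)^2\Big)D_0^2\log K\leq\mu AD_0^2\log K ,
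\]
because $A-\kappa^2\big((\kappa+3)^2+\frac34(\kappa+1)^2\big)=\frac14\kappa^2(\kappa-1)(\kappa+3)+4\kappa+4>0$. This proves the claim.

Lemma~\ref{lem:EW} gives $\sum_th_t(Z_t)\leq\sum_tm_t+\Delta_T\leq\sum_th_t(Z_t^{(k)})+2\Delta_T$. From \eqref{eq:basic},
\[
 h_t(Z_t)-h_t(Z_t^\star)\geq\frac\mu2e_t^2,\qquad
 \norm{\nabla h_t(Z_t^\star)}^2=\norm{g_t-\mu(Z_t-Z_t^\star)}^2\leq L^2e_t^2 .
\]
Hence, with $r_t=h_t(Z_t^{(k)})-h_t(Z_t^\star)$,
\begin{equation}\label{eq:common}
 \frac\mu2\tau_T\leq2\mu AD_0^2\log K+\sum_{t=1}^Tr_t .
\end{equation}

\paragraph{Case (a).}
Let $v_t=\nabla h_t(Z_t^{(k)})$. As $h_t$ is quadratic, $r_t=\dprod{v_t,Z_t^{(k)}-Z_t^\star}-\frac\mu2a_t^2$ and $\norm{v_t}\leq Le_t+\mu a_t$. By Lemma~\ref{lem:base} and $\eta\mu^2\leq\eta L^2=\mu/4$,
\[
 \sum_{t=1}^Tr_t\leq\frac{kD_0^2}{2\eta}+\sum_{t=1}^T\Big(\eta L^2e_t^2+\eta\mu^2a_t^2-\frac\mu2a_t^2\Big)
 \leq2\mu\kappa^2kD_0^2+\frac\mu4\tau_T .
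\]
Then \eqref{eq:common} gives $\tau_T\leq8D_0^2(A\log K+\kappa^2k)$, which implies \eqref{eq:goal}.

\paragraph{Case (b).}
The map $\id-F_t/L$ fixes $Z_t^\star=Z_{t+k}^\star$, so $a_{t+k}\leq qa_t$. Hence $a_t\leq D_0$ and $\sum_ta_t\leq\kappa kD_0$. Expanding $h_t$ around $Z_t^\star$,
\[
 r_t\leq Le_ta_t+\frac\mu2a_t^2\leq\mu\Big(\kappa(\kappa+1)+\frac12\Big)D_0a_t\leq\frac52\mu\kappa^2D_0a_t .
\]
Then \eqref{eq:common} gives $\tau_T\leq D_0^2(4A\log K+5\kappa^3k)$, which implies \eqref{eq:goal}. \qed

\end{document}
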